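\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\Pmin{P_{\min}}
\def\PNB{P_{\mathrm{NB}}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\one{\mathbf{1}}

\begin{document}

\title{Nearly Tight Bounds for Minimizing Symmetric Submodular Functions
in a Fixed Number of Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Symmetric Submodular Minimization in a Fixed Number of Rounds}
\institute{}
\maketitle

\begin{abstract}
The symmetric submodular minimization problem asks for a nontrivial subset of an $n$-element set that minimizes a symmetric submodular function given by a value oracle. We study the number of queries needed when they must be submitted in $r$ batches, or rounds. For every fixed $r$ we give a deterministic contraction algorithm with $2^{O(n^{1/r}\log n)}$ queries, and we prove that every randomized algorithm needs $2^{\Omega(n^{1/r})}$ queries. For growing $r$, our results show that $O(\log n/\log\log n)$ rounds suffice with quasi-polynomially many queries, and that $\Omega(\sqrt{\log n})$ rounds are necessary.
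\end{abstract}

\section{Introduction}\label{sec:intro}

Many notions of connectivity are described by a symmetric submodular function. Examples are the cut function of a weighted graph or hypergraph, the connectivity function of a matroid, and the mutual information between a set of random variables and its complement. Let $V$ be a set of $n\ge2$ elements. A function $f:2^V\to\R$ is \emph{symmetric} if $f(X)=f(V\setminus X)$, and \emph{submodular} if $f(X)+f(Y)\ge f(X\cap Y)+f(X\cup Y)$, for all $X,Y\subseteq V$. A \emph{cut} is a set $X$ with $\emptyset\ne X\ne V$.

We access $f$ only by querying its values. An \emph{$r$-round algorithm} submits $r$ batches of queries, each of which may depend on the answers to the earlier batches, and then gives its output. A randomized algorithm must be correct with probability at least $2/3$. We count the total number of queries in the worst case, and $\log$ denotes the logarithm to base $2$.

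We study the first of the following problems, and solve the second along the way.

\begin{enumerate}
\item[$\Pmin(r)$] Given a symmetric submodular function $f$, find a cut of minimum value in $r$ rounds.

\item[$\PNB(r)$] Let $f_\lambda=f_0+\lambda f_1$ be symmetric and submodular for all $\lambda\in[0,1]$, and let $Z(\lambda)$ be its minimum cut value. Given $f_0$, $f_1$ and an affine function $L$ with $L(0)\le Z(0)$, find $\lambda^*=\max\{\lambda\in[0,1]: Z(\lambda)\ge L(\lambda)\}$ in $r$ rounds.
\end{enumerate}

If $L$ is the first linear piece of $Z$, then $\lambda^*$ is the next breakpoint of $Z$, or $1$ if there is none.

Rounds are the natural cost measure when evaluations are slow but can be run side by side, as in clustering by mutual information~\cite{NJB05}. One round with $2^n$ queries clearly solves $\Pmin$. Our goal is to determine how much each further round saves.

\subsection{Related works}

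Table~\ref{tab:summary} lists the known bounds together with ours.

\begin{table}[htbp]
\centering
\begin{tabular}{|r||l|l|}\hline
Problem & Rounds & Queries\\ \hline
General submodular, upper bound \cite{Jia23} & $O(n\log n)$ & $n^{O(1)}$\\
General submodular, lower bound \cite{CGJS22} & $\Omega(n/\log n)$ & $n^{O(1)}$\\
Integer values in $[-M,M]$ \cite{CGJS23} & $2$ & $n^{O(M)}$\\ \hline
Graph cut functions (see \cite{KK25}) & $1$ & $O(n^2)$\\
Symmetric \cite{Que98} & $O(n^2)$ & $O(n^3)$\\
Symmetric, using \cite{Jia23} & $O(n\log n)$ & $n^{O(1)}$\\ \hline\hline
This paper, deterministic upper bound & fixed $r$ & $2^{O(n^{1/r}\log n)}$\\
This paper, randomized lower bound & fixed $r$ & $2^{\Omega(n^{1/r})}$\\ \hline
This paper, deterministic upper bound & $O(\log n/\log\log n)$ & $2^{O(\log^3 n)}$\\
This paper, randomized lower bound & $\Omega(\sqrt{\log n})$ & $2^{\log^{O(1)}n}$\\ \hline
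\end{tabular}
\caption{Rounds against queries. The last four rows are new.\label{tab:summary}}
\end{table}

Queyranne~\cite{Que98} minimizes a symmetric submodular function with $O(n^3)$ queries by extending the contraction algorithm of Nagamochi and Ibaraki~\cite{NI92}. Other orderings lead to the same bound~\cite{Nag10,IK26}, and comparisons of values suffice~\cite{FW26}. These algorithms contract one pair at a time. The orderings of~\cite{Que98,Nag10,IK26} are built element by element, which takes $O(n^2)$ rounds in total. One can also solve $n-1$ general submodular minimization problems in parallel by Jiang's algorithm~\cite{Jia23}, which takes $O(n\log n)$ rounds (see~\cite{CGJS22}).

For general submodular functions and polynomially many queries, Balkanski and Singer~\cite{BS20} proved that $\Omega(\log n/\log\log n)$ rounds are necessary. Chakrabarty, Chen and Khanna~\cite{CCK21} raised this to $\tilde\Omega(n^{1/3})$, and Chakrabarty, Graur, Jiang and Sidford~\cite{CGJS22} to $\Omega(n/\log n)$. The hard functions in these papers are not symmetric. For integer values in $[-M,M]$, two rounds with $n^{O(M)}$ queries suffice, as do $\tilde O(n^{1/3}M^{2/3})$ rounds with $\mathrm{poly}(n,M)$ queries~\cite{CGJS23}.

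Random contraction solves the minimum cut problem for graphs in parallel~\cite{Kar93,KS96}. It extends to hypergraphs~\cite{GKP17,CXY18,FPZ19} when the hyperedges are given explicitly. In the oracle model, Kenneth-Mordoch and Krauthgamer~\cite{KK25} give trade-offs between rounds and queries for graph cuts. Chakrabarty and Liao~\cite{CL26} test the connectivity of a hypergraph in polylogarithmically many rounds, and remark that the trade-off is not well understood even for hypergraph cuts. For symmetric submodular functions we know of no published constant-round algorithm with $2^{o(n)}$ queries, and of no published superpolynomial lower bound for two rounds.

\subsection{Our results}

We prove the following two bounds.

\begin{theorem}\label{thm:upper}
For all $n\ge2$ and $r\ge1$, problem $\Pmin(r)$ can be solved deterministically with $2^{O(\Lambda+\log^3n)}$ queries and arithmetic operations, where $\Lambda=n^{1/r}(\log n)^{1-1/r}$.
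\end{theorem}

\begin{theorem}\label{thm:lower}
Let $K=\lfloor n^{1/r}/2^{r+6}\rfloor\ge1$. Every randomized algorithm for $\Pmin(r)$ makes at least $e^{K/2}/(10n)$ queries. This holds even for functions with integer values of size $O(n^3)$ and minimum cut value $0$.
\end{theorem}

For every fixed $r$, the theorems determine the logarithm of the query complexity up to a factor $O(\log n)$, for deterministic and randomized algorithms alike. For instance, the complexity of two rounds lies between $2^{\Omega(\sqrt n)}$ and $2^{O(\sqrt{n\log n})}$. More generally, its logarithm is $n^{(1+o(1))/r}$ whenever $r=o(\sqrt{\log n})$.

Taking $r=\lceil\log n/\log\log n\rceil$ in Theorem~\ref{thm:upper} gives row 9 of Table~\ref{tab:summary}. Row 10 follows from Theorem~\ref{thm:lower}, since $K\le\log^{O(1)}n$ forces $r\ge(1-o(1))\sqrt{\log n}$. The upper bound also holds for $\PNB(r)$ (Corollary~\ref{cor:NB}). The constants hidden in Theorem~\ref{thm:upper} are large, and we have not tried to reduce them.

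\subsection{Relating $\Pmin$ and parametric contraction}

Our algorithm shares one feature with the next breakpoint algorithm of Aissi, McCormick and Queyranne~\cite{AMQ19} for graphs. Parametric search would interrupt a contraction algorithm at each test to solve a minimum cut problem. They avoid these interruptions by observing that a contraction step needs very little from the target cut: it should be no more expensive than the singleton cuts, under the costs used \emph{in that step}. The costs may therefore be chosen afresh for each step, from data already at hand.

We use this idea for $\PNB$ (Corollary~\ref{cor:NB}). For $\Pmin$, a similar condition on the target cut lets us avoid interruptions by the oracle. We query, once, all sets that are within $O(k)$ elements of a segment of a fixed order of $V$. Unless one of them is optimal, the target cut is cheaper than every set of at most $k$ elements. Hence it stays cheaper than most singletons of the contracted function until only $O(n/k)$ elements remain. For each contraction phase we choose new weights from the same table of answers. One round then shrinks the ground set by a factor $\Omega(k)$.

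A set function has no edges, so the weights must be manufactured. We take the decrease in the marginal value of an element $w$ when a block $X$ is added to its predecessors in some order. The main difficulty is that, in a given order, most of the weight of $X$ may go to the wrong side of the target cut. We remove this difficulty by letting the two sides of the cut play a zero-sum game, in which each side may pay to move blocks to the front of the order.

Several ingredients are classical. We use Edmonds' greedy vector~\cite{Edm70}, Bor\r{u}vka's simultaneous merging, and the sampling of optimal mixed strategies~\cite{Alt94,LY94}. Guessing a few elements on a known side of the cut is in the spirit of~\cite{CC22}. The lower bound follows the pattern of~\cite{Nem94,BS20,CCK21,CGJS22}, in which each round uncovers one layer of a random structure, but it needs a different family of functions.

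\section{An algorithm for $\Pmin$}\label{sec:upper}

By subtracting a constant we may assume $f(\emptyset)=f(V)=0$. We write $f(X\mid C)=f(X\cup C)-f(C)$, and $w$ for $\{w\}$. By submodularity, $f(X\mid C)$ does not increase when elements outside $X$ are added to $C$.

A cut \emph{respects} a partition $\cP$ of $V$ if it is a union of blocks of $\cP$. A cut $S$ is \emph{$k$-light} if $f(S)<f(X)$ for every cut $X$ with $|X|\le k$. Note that this implies $k<n$. Fix a linear order on $V$. Let $\cQ_k(V)$ be the family of all sets that differ in at most $4003k$ elements from an initial or a final segment of this order, possibly empty. This family has $n^{O(k)}$ members and contains every set of size at most $k$.

The core of the algorithm is a contraction phase that makes no queries. It reads a short \emph{advice} string, and we will try all such strings.

\begin{proposition}\label{prop:phase}
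There is a polynomial-time procedure with access to the values of $f$ on $\cQ_k(V)$ that takes a partition $\cP$ with $p>2n/k$ blocks and $O(\log^2n)$ bits of advice, and has the following property. If a $k$-light cut $S$ respects $\cP$, then for some advice the procedure returns a coarsening of $\cP$ that $S$ respects and that has at most $\frac{399}{400}p$ blocks.
\end{proposition}

The procedure is Algorithm~\ref{alg:phase}. Its terms are defined in Sections~\ref{sec:weights} and~\ref{sec:links}, where we also describe the right advice. It stops without output if the advice is malformed. We set
\[
\eps=\frac1{1000},\qquad m=\lceil2\eps^{-2}\ln(2n)\rceil,\qquad q=mn,
\]
and let $c_0$ be a sufficiently large constant.

\begin{algorithm}[ht]
\caption{One Contraction Phase}\label{alg:phase}
\begin{algorithmic}[1]
\REQUIRE the values of $f$ on $\cQ_k(V)$, a partition $\cP$ with $p$ blocks, and advice
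\ENSURE a coarsening of $\cP$
\IF{$p<c_0\log n$}
\STATE read one bit per block and return the resulting partition into two blocks
\ENDIF
\STATE read three small blocks, the anchors $U,W$ among them, a direction, and $m$ fronts $(A_i,A_i')$; compute the candidates and their values $\alpha$ and $\gamma$
\STATE read integers $\ell\ge\ell'$; let $\cL$ be the $\ell$ candidates with smallest $\gamma$, and $\cL'$ the $\ell'$ members of $\cL$ with smallest $\alpha$
\STATE in each of $\cL'$ and $\cL\setminus\cL'$, link every block but the first to the first \label{step:low}
\STATE let $\cM$ be the set of other candidates, and compute the cells $\Gamma(X)$ for $X\in\cM$
\STATE greedily choose a maximal $\cM_0\subseteq\cM$ in which any two blocks share at most $16\eps q$ cells
\STATE link each block of $\cM\setminus\cM_0$ to a block of $\cM_0$ with which it shares more than $16\eps q$ cells \label{step:overlap}
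\IF{$|\cM_0|\ge124$}
\STATE color the cells as in Lemma~\ref{lem:color}; read a color $\chi$ and a list of at most $64$ cells
\STATE link each $X\in\cM_0$ that has an unlisted cell of color $\chi$ to the block containing the head of one such cell \label{step:color}
\ENDIF
\STATE merge linked blocks and return the resulting partition
\end{algorithmic}
\end{algorithm}

\subsection{Choosing the weights}\label{sec:weights}

Fix $\cP$ and $S$ as in Proposition~\ref{prop:phase}, and suppose $p\ge c_0\log n$. The \emph{sides} are $S$ and $V\setminus S$. A block is \emph{small} if it has at most $k$ elements. Fewer than $n/k$ blocks are not small, so at least $p/2$ blocks are small.

For a small block $X$, let $s(X)=f(X\mid Y)$, where $Y$ is the side not containing $X$. Take three small blocks with the smallest values of $s$, and let $\sigma$ be the largest of these three values. All other small blocks are called \emph{regular}, and they satisfy $s(X)\ge\sigma$. Two of the three blocks, say $U$ and $W$, lie on the same side. We call them the \emph{anchors}, denote their side by $B$, and denote the other side by $R$. Define
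\[
\nu=f(R\mid U)-f(R\mid B\setminus W).
\]
The next lemma is the only place where lightness is used to compare values of $f$.

\begin{lemma}\label{lem:anchors}
We have $0\le\nu<2\sigma$. Moreover, $\nu$ does not change when $U$ and $W$ are exchanged.
\end{lemma}
\begin{proof}
Since $U\subseteq B\setminus W$, submodularity gives $\nu\ge0$. We have $f(R\cup U)=f(S)+s(U)$. By symmetry, $f(B\setminus W)=f(R\cup W)=f(S)+s(W)$ and $f(V\setminus W)=f(W)$. Hence
\[
\nu=s(U)+s(W)+2f(S)-f(U)-f(W).
\]
This expression is symmetric in $U$ and $W$. It is less than $2\sigma$ because $S$ is $k$-light. \qed
\end{proof}

Order $V$ by listing $U$ first, $W$ last, and the other elements between them in their fixed order. Let $y(w)=f(w\mid\text{predecessors of }w)$ and $y(X)=\sum_{w\in X}y(w)$. By the symmetry of $f$, reversing the order replaces $y$ by $-y$. So, after possibly reversing the order and exchanging the names of the anchors, we have
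\begin{equation}\label{eq:direction}
y(X)\le0\quad\text{for at least half of the regular blocks }X.
\end{equation}
This choice is the \emph{direction}. We call the resulting order the \emph{base order}.

A \emph{front} is a pair $(A,A')$, where $A$ is a union of regular blocks in $B$ and $A'$ is a union of regular blocks in $R$. It defines a new order, which lists $U$, then $A$, then $A'$, and then all remaining elements. Each of these four groups is listed in the base order, so $W$ is still last. Let $P_w$ be the set of predecessors of $w$ in the new order. Put $C=U\cup A\cup A'$, and call the elements of $H=V\setminus(C\cup W)$ the \emph{heads}. For a regular block $X$ and $w\notin X$, define the weight
\[
d_w(X)=f(w\mid P_w)-f(w\mid P_w\cup X)\ \ge\ 0 .
\]
We measure the weight that goes to the wrong side by
\[
e(X)=\sum_{w\in R}d_w(X)\ \text{ if }X\subseteq B,\qquad
e(X)=\sum_{w\in B\setminus(U\cup A)}d_w(X)\ \text{ if }X\subseteq R .
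\]
In both cases $e(X)$ is at least the total weight of $X$ at heads on the side opposite to $X$.

\begin{lemma}\label{lem:front}
The following statements hold for every front.
\begin{enumerate}
\item[$i)$] If a regular block $X$ is disjoint from $C$, then
$\sum_{w\in H\setminus X}d_w(X)\ge f(X\mid C)-y(X)$.
\item[$ii)$] If a regular block $X$ is disjoint from $C$, then $f(X\mid U\cup A)\ge\sigma$ when $X\subseteq R$, and $f(X\mid U\cup A)\le f(X\mid C)+e(X)$ when $X\subseteq B$.
\item[$iii)$] There are numbers $b_w\ge0$, $w\in H$, with sum at most $\nu$, such that $d_w(X)\le b_w$ for every regular block $X$ on the side opposite to $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
$i)$ Two sums telescope:
\[
\sum_{w\notin C}f(w\mid P_w)=-f(C),\qquad
\sum_{w\notin C\cup X}f(w\mid P_w\cup X)=-f(C\cup X).
\]
Therefore $\sum_{w\notin C\cup X}d_w(X)=f(X\mid C)-\sum_{w\in X}f(w\mid P_w)$. For $w\in X$, the set $P_w$ contains all predecessors of $w$ in the base order, so $f(w\mid P_w)\le y(w)$. For $w\in W$ we have $X\subseteq P_w$, so $d_w(X)=0$.

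$ii)$ If $X\subseteq R$, then $f(X\mid U\cup A)\ge f(X\mid B)=s(X)\ge\sigma$. If $X\subseteq B$, then telescoping over $A'$ gives
\[
e(X)\ge\sum_{w\in A'}d_w(X)=f(A'\mid U\cup A)-f(A'\mid U\cup A\cup X)
=f(X\mid U\cup A)-f(X\mid C).
\]

$iii)$ For $w\notin U\cup W$, let $Y_w=R$ if $w\in B$, and $Y_w=B\setminus W$ if $w\in R$. Put $b_w=f(w\mid P_w)-f(w\mid P_w\cup Y_w)\ge0$. A regular block opposite to $w$ is contained in $Y_w$, which gives $d_w(X)\le b_w$. The terms $f(w\mid P_w)$ sum to $f(V\setminus W)-f(U)$. The terms $f(w\mid P_w\cup Y_w)$ sum to $f(V\setminus W)-f(U\cup R)$ over $w\in B\setminus(U\cup W)$, and to $f(R\mid B\setminus W)$ over $w\in R$. Hence $\sum_{w\notin U\cup W}b_w=\nu$. \qed
\end{proof}

We now find a few short fronts that make $e(X)$ small on average, for all regular blocks at once.

\begin{lemma}\label{lem:game}
There are fronts $(A_1,A_1'),\dots,(A_m,A_m')$ such that each $A_i$ and each $A_i'$ consists of fewer than $2/\eps$ blocks, and every regular block $X$ satisfies
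\begin{equation}\label{eq:error}
\frac1m\sum_{i=1}^me_i(X)\le2\eps\sigma,
\end{equation}
where $e_i$ refers to the $i$th front.
\end{lemma}
\begin{proof}
For a front, let $\Psi(A,A')=\sum_{w\in R}f(w\mid P_w)$. For $w\in R$ we have $U\subseteq P_w\cap B\subseteq B\setminus W$. By submodularity and telescoping,
\begin{equation}\label{eq:range}
f(R\mid B\setminus W)\le\Psi(A,A')\le f(R\mid U).
\end{equation}
Thus any two values of $\Psi$ differ by at most $\nu<2\sigma$.

Adding a regular block $X\subseteq B$ to $A$ replaces $P_w$ by $P_w\cup X$ for every $w\in R$. Hence
\begin{equation}\label{eq:moveB}
e(X)=\Psi(A,A')-\Psi(A\cup X,A').
\end{equation}
Since $f(V)=0$, we also have $\Psi(A,A')=-\sum_{w\in B}f(w\mid P_w)$. Adding a regular block $X\subseteq R$ to $A'$ leaves $P_w$ unchanged for $w\in U\cup A$, and replaces it by $P_w\cup X$ for all other $w\in B$. Hence
\begin{equation}\label{eq:moveR}
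e(X)=\Psi(A,A'\cup X)-\Psi(A,A').
\end{equation}
Both identities also hold if $X$ is already in the front, since both of their sides then vanish. In particular, $0\le e(X)\le2\sigma$.

Let $\|A\|$ be the number of blocks in $A$. Consider the finite zero-sum game in which the minimizer chooses $A$, the maximizer chooses $A'$, and the payoff is
\[
\Psi(A,A')+\eps\sigma\|A\|-\eps\sigma\|A'\| .
\]
Let $\mathbf A$ and $\mathbf A'$ be independent and distributed according to optimal mixed strategies. By Lemma~\ref{lem:minimax} in the appendix, every $A$ in the support of $\mathbf A$ minimizes $\E\,\Psi(A,\mathbf A')+\eps\sigma\|A\|$. Comparing $A$ with $\emptyset$ gives $\eps\sigma\|A\|\le\nu$, so $\|A\|<2/\eps$. Comparing $A$ with $A\cup X$, using \eqref{eq:moveB}, and averaging over $A$ gives $\E\,e(X)\le\eps\sigma$ for every regular $X\subseteq B$. The same argument for the maximizer, with \eqref{eq:moveR}, gives $\|A'\|<2/\eps$ on the support of $\mathbf A'$, and $\E\,e(X)\le\eps\sigma$ for every regular $X\subseteq R$.

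Draw $m$ independent copies of $(\mathbf A,\mathbf A')$. By Lemma~\ref{lem:hoeffding}, a given block violates \eqref{eq:error} with probability at most $\exp(-m\eps^2/2)\le1/(2n)$. There are at most $n$ blocks, so some outcome satisfies \eqref{eq:error} for all of them. \qed
\end{proof}

The algorithm never solves this game, which depends on the unknown cut $S$. It reads the $m$ fronts from the advice. We write $C_i$, $H_i$ and $d^i_w$ for the objects defined by the $i$th front.

\subsection{Choosing the blocks to merge}\label{sec:links}

A \emph{candidate} is a regular block $X$ with $y(X)\le0$ that belongs to none of the $m$ fronts. By \eqref{eq:direction}, the number of candidates is at least
\begin{equation}\label{eq:candidates}
\tfrac12\left(\tfrac p2-3\right)-4000m\ \ge\ \tfrac p5,
\end{equation}
provided that $c_0$ is large enough. For a candidate $X$, define
\[
\alpha(X)=\frac1m\sum_{i=1}^mf(X\mid U\cup A_i),\qquad
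\gamma(X)=\frac1m\sum_{i=1}^mf(X\mid C_i).
\]
A link between two distinct blocks is \emph{safe} if they lie on the same side. We show that, with the right advice, all links are safe and many blocks receive one.

Let $\cL$ be the set of candidates with $\gamma(X)<\sigma/2$, and let $\cL'$ be the set of members of $\cL$ with $\alpha(X)<\sigma$. The algorithm does not know $\sigma$. However, both sets are defined by thresholds, so it recovers them from $\ell=|\cL|$ and $\ell'=|\cL'|$.

\begin{lemma}\label{lem:low}
The links made in Step~\ref{step:low} are safe.
\end{lemma}
\begin{proof}
Let $X\in\cL$. If $X\subseteq R$, then $\alpha(X)\ge\sigma$ by Lemma~\ref{lem:front}~$ii)$. If $X\subseteq B$, then the same lemma and \eqref{eq:error} give $\alpha(X)\le\gamma(X)+2\eps\sigma<\sigma$. So $\cL'$ consists exactly of the members of $\cL$ that lie in $B$. \qed
\end{proof}

Let $\cM$ be the set of the other candidates. If $\cM$ is empty, the remaining links are not needed. Otherwise the algorithm computes
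\[
\theta=\min_{X\in\cM}\ \frac1m\sum_{i=1}^m\ \sum_{w\in H_i\setminus X}d^i_w(X),
\qquad\eta=\frac\theta{2n}.
\]
By Lemma~\ref{lem:front}~$i)$ we have $\theta\ge\sigma/2>0$.

A \emph{cell} is a triple $(i,w,j)$, where $w\in H_i$ and $j$ is a positive integer. Its \emph{head} is $w$. A block $X\in\cM$ \emph{covers} this cell if $w\notin X$ and $j\eta\le d^i_w(X)$. The number of cells covered by $X$ is at least $m\theta/\eta-mn=q$. Let $\Gamma(X)$ consist of $q$ of them with the smallest values of $j$, with ties broken by a fixed rule. All of these have $j\le q$, so such a cell can be named with $O(\log n)$ bits. From now on, the cells of $X$ are those in $\Gamma(X)$.

A cell of $X$ is \emph{wrong for $X$} if its head lies on the side opposite to $X$. A cell is \emph{dirty} if it is wrong for some block of $\cM$, and \emph{clean} otherwise.

\begin{lemma}\label{lem:cells}
The following statements hold.
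\begin{enumerate}
\item[$i)$] There are at most $8q$ dirty cells.
\item[$ii)$] The links made in Step~\ref{step:overlap} are safe.
\item[$iii)$] At most $31$ blocks of $\cM_0$ have more than $q/2$ dirty cells.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $\sigma/\eta\le4n$.

$i)$ A dirty cell $(i,w,j)$ satisfies $j\eta\le b^i_w$, where the numbers $b^i_w$ come from Lemma~\ref{lem:front}~$iii)$ for the $i$th front. So there are at most $m\nu/\eta\le8mn$ dirty cells.

$ii)$ By \eqref{eq:error}, at most $\sum_ie_i(X)/\eta\le8\eps q$ cells are wrong for $X$. If $X$ and $Y$ lie on opposite sides, then each common cell is wrong for one of them. Hence they share at most $16\eps q$ cells.

$iii)$ If there were $32$ such blocks, then by inclusion and exclusion the number of dirty cells would be at least
\[
32\cdot\frac q2-\binom{32}2\cdot16\eps q=8.064\,q .
\]
This contradicts $i)$. \qed
\end{proof}

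\begin{lemma}\label{lem:color}
Let $a=|\cM_0|\ge124$. Without knowing $S$, one can color the cells of the blocks of $\cM_0$ with $4q$ colors so that some color $\chi$ has the following two properties. At most $64$ dirty cells have color $\chi$, and at least $a/32$ blocks of $\cM_0$ have a clean cell of color $\chi$.
\end{lemma}
\begin{proof}
A \emph{collision} consists of a block of $\cM_0$ and two of its cells that have the same color. Color the cells one at a time, each with a color that creates the fewest collisions. Each choice is at least as good as the average color, so the total number of collisions is at most $a\binom q2/(4q)\le aq/8$.

For a color $\chi$, let $u(\chi)$ be the number of blocks of $\cM_0$ with a clean cell of that color, and let $v(\chi)$ be the number of dirty cells of that color. The number of colors on the clean cells of a block is at least the number of these cells minus the number of collisions of the block. By Lemma~\ref{lem:cells},
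\[
\sum_\chi u(\chi)\ge(a-31)\frac q2-\frac{aq}8\ge\frac{aq}4,
\qquad\sum_\chi v(\chi)\le8q .
\]
The average of $u(\chi)/a-v(\chi)/64$ over the $4q$ colors is therefore at least $\frac1{16}-\frac1{32}=\frac1{32}$. A color that attains at least this average has $u(\chi)\ge a/32$. It also has $v(\chi)\le64$, since $u(\chi)\le a$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:phase}]
Since $k<n$, we have $p\ge3$. If $p<c_0\log n$, the advice gives the side of each block, and the claim follows.

Otherwise the advice names the three blocks, the anchors, the direction, the fronts of Lemma~\ref{lem:game}, the numbers $\ell$ and $\ell'$, the color of Lemma~\ref{lem:color}, and the dirty cells of that color. The fronts take $O(\log^2n)$ bits and the rest takes $O(\log n)$ bits.

The links of Steps~\ref{step:low} and~\ref{step:overlap} are safe by Lemmas~\ref{lem:low} and~\ref{lem:cells}. Those of Step~\ref{step:color} are safe because the head of a clean cell of $X$ lies outside $X$ and on the same side. So $S$ respects the output. By \eqref{eq:candidates}, and for $c_0$ large enough, the number of blocks that receive a link is at least
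\[
(|\cL|-2)+(|\cM|-|\cM_0|)+\frac{|\cM_0|-124}{32}\ \ge\ \frac{p/5-126}{32}\ \ge\ \frac p{200}.
\]
Each of these blocks is merged with at least one other block, so the number of blocks falls by at least $p/400$.

It remains to check that the values of $f$ used by the algorithm are available. It needs only $y$ on regular blocks, $\alpha$, $\gamma$, and the weights $d^i_w(X)$ at heads. Each set involved differs from an initial or a final segment only inside $U\cup W\cup A_i\cup A_i'\cup X$, for some $i$ and some small block $X$. This union has at most $4003k$ elements, so the set belongs to $\cQ_k(V)$. All steps take polynomial time. \qed
\end{proof}

\subsection{A deterministic contraction algorithm}

For a partition $\cP$, the \emph{minor} $f_\cP$ has the blocks of $\cP$ as its elements, and assigns to a set of blocks the value of $f$ on their union. It is symmetric and submodular, and each of its values costs one query. We identify its cuts and partitions with the corresponding cuts and partitions of $V$. Algorithm~\ref{alg:main} maintains a list of minors.

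\begin{algorithm}[ht]
\caption{Deterministic algorithm for $\Pmin(r)$}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE a symmetric submodular function $f$ on $V$ and a number of rounds $r$
\ENSURE a minimum cut
\STATE let $k=2\lceil(n/\log n)^{1/r}\rceil$, and let the list contain only $f$
\FOR{rounds $1,\dots,r-1$}
\STATE for every listed minor, with ground set $V'$, query all sets of $\cQ_k(V')$
\FOR{every listed minor, with ground set $V'$}
\STATE start with the partition of $V'$ into singletons
\STATE while some partition has $p>2|V'|/k$ blocks, run Algorithm~\ref{alg:phase} on it with every advice string, and replace it by all outputs that have between $2$ and $\frac{399}{400}p$ blocks
\STATE replace the minor by the minors of the resulting partitions
\ENDFOR
\ENDFOR
\STATE in round $r$, query all subsets of the ground set of every listed minor
\STATE return a queried cut of smallest value
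\end{algorithmic}
\end{algorithm}

\begin{proof}[of Theorem~\ref{thm:upper}]
Fix a minimum cut $S$. We claim that at the start of each round, either a minimum cut has been queried, or $S$ is a cut of some listed minor. This is true at first. Suppose that $S$ is a cut of a listed minor in a round before the last. If $S$ is not $k$-light in this minor, then some cut with at most $k$ of its elements is a minimum cut, and this cut is queried. Otherwise Proposition~\ref{prop:phase} applies in every phase, and $S$ respects one of the resulting partitions. This proves the claim. The last round queries every cut of every listed minor, so the algorithm is correct.

All partitions that are generated form a tree. Each node has $2^{O(\log^2n)}$ children, and each child has at most $\frac{399}{400}$ times as many blocks as its parent. The tree therefore has depth $O(\log n)$ and $2^{O(\log^3n)}$ nodes over the whole run. In the rounds before the last, a minor costs $n^{O(k)}=2^{O(\Lambda)}$ queries, because $k\log n\le4\Lambda$. In the last round, a minor has at most $n(2/k)^{r-1}\le\Lambda$ elements and costs at most $2^\Lambda$ queries. The other work is polynomial in the total of these bounds. \qed
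\end{proof}

Proposition~\ref{prop:phase} does not require $S$ to be a minimum cut. So the function itself may change from round to round, as the costs do in~\cite{AMQ19}.

\begin{corollary}\label{cor:NB}
Problem $\PNB(r)$ can be solved deterministically within the bounds of Theorem~\ref{thm:upper}.
\end{corollary}
\begin{proof}
For a cut $X$, the set of $\lambda\in[0,1]$ with $f_\lambda(X)\ge L(\lambda)$ is an interval $[0,\lambda_X]$. Thus $\lambda^*=\min_X\lambda_X$. Let $S$ attain this minimum.

Run Algorithm~\ref{alg:main}, querying both $f_0$ and $f_1$. After each batch of answers, let $\bar\lambda$ be the smallest $\lambda_X$ over the cuts queried so far, and run the phases with the function $f_{\bar\lambda}$. Return $\bar\lambda$ after the last round.

We always have $\bar\lambda\ge\lambda^*$, and $\bar\lambda$ never increases. As long as $\bar\lambda>\lambda^*$, every queried cut $X$ satisfies
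\[
f_{\bar\lambda}(S)<L(\bar\lambda)\le f_{\bar\lambda}(X).
\]
So $S$ is $k$-light for $f_{\bar\lambda}$ in every listed minor of which it is a cut, and it survives the round. Hence either $\bar\lambda=\lambda^*$ before the last round, or $S$ is queried in the last round. \qed
\end{proof}

\section{A lower bound for $\Pmin$}\label{sec:lower}

This section proves Theorem~\ref{thm:lower}. We build a random function from nested partitions, so that finding a minimum cut means contracting through all of them. Each round will uncover only one partition.

\subsection{The hard functions}

Let $K\ge1$ be as in the theorem. For $1\le j\le r+1$, put $T_j=2^{r+2-j}$. Put $h_j=KT_j$ for $j\le r$, and $h_{r+1}=1$. Take sets $V_1,\dots,V_{r+2}$ with $|V_{r+2}|=4$ and $|V_j|=h_jT_j|V_{j+1}|$. Then $|V_{r+1}|=8$ and
\[
|V_1|=8K^r2^{r(r+3)}\le n .
\]
For $j\le r+1$, give each $a\in V_j$ a fixed \emph{type} $\tau(a)\in\{1,\dots,T_j\}$, so that all types occur equally often.

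Choose $\pi_j:V_j\to V_{j+1}$ uniformly at random among the maps in which every \emph{fiber} $\pi_j^{-1}(g)$ has exactly $h_j$ elements of each type. The maps $\pi_1,\dots,\pi_{r+1}$ are independent, and they are the only hidden data.

For $x\in[0,1]^{V_j}$ and $g\in V_{j+1}$, let $c_g(x)=\sum_{a\in\pi_j^{-1}(g)}x_a$. Define the \emph{penalty}
\[
\Pi_j(x)=\sum_{a\in V_j}\tau(a)x_a-\sum_{g\in V_{j+1}}\varphi_j(c_g(x)),
\qquad\text{where }\varphi_j(c)=\int_0^c\lceil z/h_j\rceil\,dz .
\]
For $j\le r$, define a nondecreasing map $\Theta_j:[0,1]^{V_j}\to[0,1]^{V_{j+1}}$ by
\[
\Theta_j(x)_g=\min\Big\{1,\ \max\Big\{0,\ \frac{c_g(x)}{h_j}-2\tau(g)+1\Big\}\Big\}.
\]
So coordinate $g$ rises from $0$ to $1$ as $c_g$ goes from $(2\tau(g)-1)h_j$ to $2\tau(g)h_j$. Finally, let
\[
F_{r+1}=\Pi_{r+1},\qquad F_j=\Pi_j+F_{j+1}\circ\Theta_j\quad(j\le r),
\]
and, for $X\subseteq V_1$ with indicator vector $\one_X$,
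\[
f(X)=F_1(\one_X)+F_1(\one_{V_1\setminus X}).
\]

\begin{lemma}\label{lem:submodular}
The function $f$ is symmetric and submodular.
\end{lemma}
\begin{proof}
Each $F_j$ is continuous and piecewise linear. For $x_a<1$, let $\partial_aF_j(x)$ be its right derivative in coordinate $a$. We show by downward induction on $j$ that $\partial_aF_j(x)$ is nonincreasing in $x$, and that $|\partial_aF_j(x)|\le T_j$.

Let $g=\pi_j(a)$ and $\ell(x)=\lfloor c_g(x)/h_j\rfloor+1\in\{1,\dots,T_j\}$. Then
\[
\partial_aF_j(x)=\tau(a)-\ell(x)+\rho(x),
\]
where $\rho(x)=\partial_gF_{j+1}(\Theta_j(x))/h_j$ if $j\le r$ and $\ell(x)=2\tau(g)$, and $\rho(x)=0$ otherwise. By induction and $h_j\ge2T_{j+1}$ for $j\le r$, we have $|\rho(x)|\le\frac12$. This gives the bound on the derivative.

Now let $x\le x'$ with $x'_a<1$. If $\ell(x)<\ell(x')$, then $-\ell$ falls by at least $1$ and $\rho$ rises by at most $1$. If $\ell(x)=\ell(x')$, then $\rho(x)\ge\rho(x')$ by induction, since $\Theta_j$ is nondecreasing. This completes the induction.

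For $a\notin X$ we have $F_1(\one_{X\cup a})-F_1(\one_X)=\int_0^1\partial_aF_1(\one_X+z\one_a)\,dz$, which is nonincreasing in $X$. So $X\mapsto F_1(\one_X)$ is submodular. Complementing the argument preserves submodularity, and $f$ is symmetric by definition. \qed
\end{proof}

A vector $x$ is a \emph{staircase} if there are no $a,b$ with $\tau(a)<\tau(b)$, $x_a<1$ and $x_b>0$. A vector $x\in[0,1]^{V_j}$ is \emph{balanced} if any two of the numbers $c_g(x)$ differ by at most $h_j$.

\begin{lemma}\label{lem:stairs}
Let $x\in[0,1]^{V_j}$.
\begin{enumerate}
\item[$i)$] We have $\Pi_j(x)\ge0$, with equality exactly when the restriction of $x$ to every fiber is a staircase. In particular, $F_j\ge0$.
\item[$ii)$] If $j\le r$ and $x$ is balanced, then $\Theta_j(x)$ is a staircase.
\item[$iii)$] If $x$ is a staircase, then $F_j(x)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
$i)$ Among the vectors on a fiber with coordinate sum $c$, the minimum of $\sum_a\tau(a)x_a$ is attained exactly by those that fill the types in increasing order. These are the staircases, and the minimum equals $\varphi_j(c)$.

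$ii)$ Suppose that $\tau(g)<\tau(g')$, $\Theta_j(x)_g<1$ and $\Theta_j(x)_{g'}>0$. Then $c_g(x)<2\tau(g)h_j$ and $c_{g'}(x)>(2\tau(g)+1)h_j$, so $x$ is not balanced.

$iii)$ By $i)$ we have $\Pi_j(x)=0$. There is a type $t$ such that $x$ equals $1$ on all smaller types and $0$ on all larger types. Every $c_g(x)$ then lies in $[(t-1)h_j,th_j]$, so $x$ is balanced. The claim follows from $ii)$ by downward induction on $j$. \qed
\end{proof}

\begin{lemma}\label{lem:zeros}
We have $f\ge0$. Moreover, $f(X)=0$ exactly when $X$ is the preimage of a subset of $V_{r+2}$ under $\pi_{r+1}\circ\dots\circ\pi_1$.
\end{lemma}
\begin{proof}
Let $Y\subseteq V_j$. Suppose that $Y$ splits a fiber into two nonempty parts whose indicator vectors on the fiber are both staircases. Then each part contains an element of type $1$, and hence each part contains only elements of type $1$. This is impossible because $T_j\ge2$. So by Lemma~\ref{lem:stairs}~$i)$, we have $\Pi_j(\one_Y)+\Pi_j(\one_{V_j\setminus Y})=0$ exactly when $Y$ is a union of fibers. If $j\le r$ and $Y=\pi_j^{-1}(Y')$, then $\Theta_j(\one_Y)=\one_{Y'}$, and similarly for the complements. The lemma follows by induction over the levels. \qed
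\end{proof}

Thus the minimum cut value is $0$. The values of $f$ are multiples of $1/(h_1\cdots h_r)$, where $h_1\cdots h_r\le n$. By the bound on the derivatives they are at most $2nT_1\le2n^2$. After scaling they are integers of size $O(n^3)$.

If $|V_1|<n$, we add $n-|V_1|$ elements and join each of them by a unit edge to a fixed element of $V_1$. In other words, we add the cut function of this star to $f(X\cap V_1)$. A query to the new function costs one query to $f$, and each of its minimum cuts restricts to a minimum cut of $f$. It therefore suffices to treat $f$.

\subsection{One level per round}

\begin{proof}[of Theorem~\ref{thm:lower}]
Consider an $r$-round algorithm with at most $Q$ queries. By averaging, we may fix its random choices so that it succeeds with probability at least $2/3$ over the random function $f$. We may assume that it obeys its limits on rounds and queries whatever answers it receives.

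For $x\in[0,1]^{V_1}$, put $x^1=x$ and $x^{j+1}=\Theta_j(x^j)$. Note that $x^i$ depends only on $x$ and $\pi_1,\dots,\pi_{i-1}$. For $i\le r$, let $F^{(i)}(x)=\sum_{j\le i}\Pi_j(x^j)$, which depends only on $x$ and $\pi_1,\dots,\pi_i$. We have $F_1(x)=F^{(i)}(x)+F_{i+1}(x^{i+1})$. By Lemma~\ref{lem:stairs},
\begin{equation}\label{eq:hide}
F_1(x)=F^{(i)}(x)\quad\text{whenever $x^i$ is balanced.}
\end{equation}

Define a \emph{simulated run} in which a query $X$ of round $i$ receives the answer $F^{(i)}(\one_X)+F^{(i)}(\one_{V_1\setminus X})$. By induction, the queries of round $i$ in this run depend only on $\pi_1,\dots,\pi_{i-1}$. Condition on these maps, and let $x$ be the indicator vector of such a query or of its complement. Then $x^i$ is fixed, while $\pi_i$ is still uniform.

For each $g\in V_{i+1}$, the number $c_g(x^i)$ is a sum of $T_i$ independent terms, one for each type. Each term is a sum of $h_i$ numbers in $[0,1]$ sampled without replacement. The mean of $c_g(x^i)$ does not depend on $g$. By Lemma~\ref{lem:hoeffding}, it deviates from its mean by more than $h_i/2$ with probability at most
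\[
2\exp\Big(-\frac{2(h_i/2)^2}{h_iT_i}\Big)=2e^{-K/2}.
\]
So $x^i$ fails to be balanced with probability at most $2ne^{-K/2}$. We sum this bound over the two vectors of each of the at most $Q$ queries. By \eqref{eq:hide}, the simulated run differs from the true run with probability at most $4nQe^{-K/2}$.

The output of the simulated run is independent of $\pi_{r+1}$. This map is a uniformly random matching between the four elements of type $1$ and the four elements of type $2$ in $V_{r+1}$. By Lemma~\ref{lem:zeros}, the output is a minimum cut only if it is the preimage of a set $Y\subseteq V_{r+1}$ that is a union of $t$ matched pairs, where $1\le t\le3$. For a fixed $Y$ this has probability at most $1/\binom4t\le\frac14$.

Hence $\frac23\le\frac14+4nQe^{-K/2}$, which gives $Q\ge e^{K/2}/(10n)$. \qed
\end{proof}

\section{Conclusion}

For every fixed $r$, the query complexity of $\Pmin(r)$ is $2^{\tilde\Theta(n^{1/r})}$, with or without randomization. The two proofs describe the same process. One round can contract blocks of size $k$ at a cost exponential in $\tilde O(k)$, and on the hard functions it cannot see past such blocks at a cost much smaller than that. The lower bound holds already for finding a cut of value zero. So, for fixed $r$ and at this level of precision, minimization is no harder than finding a connected component.

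Two gaps remain. For fixed $r\ge2$, the exponents in Theorems~\ref{thm:upper} and~\ref{thm:lower} differ by a factor of order $(\log n)^{1-1/r}$. With quasi-polynomially many queries, our bounds on the number of rounds are $\Omega(\sqrt{\log n})$ and $O(\log n/\log\log n)$. The loss in the lower bound comes from halving the number of types at each level, and we do not know whether it can be avoided.

Finally, the enumeration of advice keeps the bound of Theorem~\ref{thm:upper} superpolynomial for every $r$. For polynomially many queries, this paper contributes only the lower bound.

\section{Appendix}

\subsection{Game-theoretic and probabilistic tools}

We use two classical results. The first is the minimax theorem of von Neumann~\cite{vN28}, in the following form.

\begin{lemma}\label{lem:minimax}
Every finite two-player zero-sum game has a pair of mixed strategies such that each pure strategy in the support of one of them is a best response to the other.
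\end{lemma}

The second is due to Hoeffding~\cite[Theorems 2 and 4]{Hoe63}.

\begin{lemma}\label{lem:hoeffding}
Let $Y$ be a sum of $N$ random variables with values in $[0,b]$. Suppose that they are divided into mutually independent groups, and that each group is a sample without replacement from a finite population. Then, for $t>0$, each of $\Pr[Y\ge\E Y+t]$ and $\Pr[Y\le\E Y-t]$ is at most $\exp(-2t^2/(Nb^2))$. The same holds if all $N$ variables are independent.
\end{lemma}

Theorem 4 of~\cite{Hoe63} bounds the moment generating function of each group by that of a sample with replacement. Multiplying over the groups reduces the statement to the proof for independent variables.

\end{document}
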